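\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\F{{\bf F}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}

\begin{document}

\title{A Square-Root Threshold for $k$-Round Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is $k$-round if its elements can be listed in a cycle so that
every termwise product of $k$ rotations of the cycle lists them all again.
Berend and Boshernitzan proved that a group of order $n$ which is $k$-round
for some $k>n^2$ is nilpotent. We determine all $k$-round groups for
$k\ge 2\sqrt{n/3}$: besides the nilpotent ones, there is a single family,
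resembling the dihedral groups. The constant $2/\sqrt3$ is optimal. We also
give a threshold for nilpotence which depends only on the two largest primes
dividing $n$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $G$ be a finite group of order $n$. By a {\it cycle} we mean a family
$(g_i)_{i\in\Z_n}$ of elements of $G$, indexed by the integers modulo $n$.
The following notions are due to Berend and Boshernitzan \cite{bb}.

\begin{defn}\label{def}
Let $k$ be a positive integer.
\begin{enumerate}
\item A cycle is {\it $k$-round} if, for all $m_1,\ldots,m_k\in\Z_n$, the map
$$i\mapsto g_{i+m_1}g_{i+m_2}\cdots g_{i+m_k}$$
is a bijection from $\Z_n$ to $G$. The group is {\it $k$-round} if it has such
a cycle.
\item $G$ is {\it round} if one and the same cycle is $k$-round for all $k$
prime to $n$.
\item $G$ is {\it unround} if it is $k$-round for no $k\ge2$.
\end{enumerate}
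\end{defn}

The choice $m_1=\dots=m_k=0$ shows that a $k$-round cycle lists every element
of $G$ once, and that $x\mapsto x^k$ permutes $G$. Thus $k$-roundness forces
$(k,n)=1$.

The main theorem of \cite{bb} says that nilpotent groups are round and that,
conversely, a group which is $k$-round for some $k>n^2$ is nilpotent. Our main
result describes the $k$-round groups completely as soon as $k$ reaches the
order of magnitude $\sqrt n$.

\begin{thm}\label{main}
Let $G$ be a finite group of order $n$, and let $k$ be an integer with
$(k,n)=1$ and
$$k\ge 2\sqrt{n/3}.$$
Then the following are equivalent:
\begin{enumerate}
\item $G$ is $k$-round.
\item Either $G$ is nilpotent, or $G=P\rtimes H$, where $P$ has prime order
$p>k$, the group $H$ is nilpotent, and $|H:C_H(P)|=2$.
\end{enumerate}
\end{thm}

In a group of the second kind, half of $H$ centralizes $P$ and the other half
inverts it. No such group occurs if $n$ is odd, or if no prime factor of $n$
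exceeds $k$. The next proposition shows that the constant in the theorem
cannot be lowered.

\begin{prop}\label{sharp}
Let $p$ be a prime with $4p=L^2+3M^2$, where $L\ge4$ and $M\ge1$ are integers.
Then the non-abelian group of order $3p$ is $(L-3)$-round. Consequently, for
every $c<2/\sqrt3$ there are infinitely many odd $n$ for which some
non-nilpotent group of order $n$ is $k$-round with $k>c\sqrt n$.
\end{prop}

For instance, $p=9901$ gives a $196$-round group of order $n=29703$, for which
$2\sqrt{n/3}=199.007\ldots$

When the prime factors of $n$ are small, far smaller values of $k$ force
nilpotence, whatever the size of the group.

\begin{thm}\label{primes}
Let $G$ be $k$-round, and suppose that $k=ap+br$, where $p,r$ are distinct
primes and $a,b$ are non-negative integers. Then every $\{p,r\}$-subgroup of
$G$ is nilpotent.
\end{thm}

The two theorems yield the following form of the main theorem of \cite{bb}.

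\begin{cor}\label{equiv}
Let $G$ be a group of order $n$, where $n$ has at least two distinct prime
factors, and let $p_1>p_2$ be the two largest. The following are equivalent:
\begin{enumerate}
\item $G$ is $k$-round for some $k>n/2-2$.
\item $G$ is $k$-round for some $k\ge\max\{2\sqrt{n/3},\,p_1-1\}$.
\item $G$ is $k$-round for some $k\ge(p_1-1)(p_2-1)$.
\item $G$ is round.
\item $G$ is nilpotent.
\end{enumerate}
The only non-nilpotent groups which are $k$-round for $k=n/2-2$ are the
dihedral groups of order twice an odd prime, and all of these are.
\end{cor}

The bound in (3) is exact for every $n=2^ap^b$ with $p$ an odd prime and
$a,b\ge1$: by Theorem \ref{super} below, the direct product of the dihedral
group of order $2p$ and a cyclic group of order $n/(2p)$ is $(p-2)$-round.

\begin{rem}
Write $n=q_1\cdots q_s$, where $s\ge2$ and the $q_i$ are powers of distinct
primes. It is observed in \cite[Remark 1.5]{bb} that $n^2$ may be replaced by
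the Frobenius number of $n/q_1,\ldots,n/q_s$. This is the best earlier bound
known to us. It equals $(s-1)n-\sum_i n/q_i$, so it is never smaller than
$n/2-2$, and it takes this value for $n=2p$. For $n=2^a3^b$, say, it is
$n-2^a-3^b$, whereas Corollary \ref{equiv} requires only $k\ge2$.

The argument of \cite{bb} relies on the theorem of Iiyori and Yamaki
\cite{iy}, and hence on the classification of finite simple groups. The
results stated so far are proved without the classification.
\end{rem}

For smaller $k$, roundness is tied to vanishing sums of roots of unity. Let
$p$ be a prime not dividing $e$. Following Lam and Leung \cite{ll}, denote by
$W_p(e)$ the set of integers $w\ge0$ such that $0$ is a sum of $w$ (not
necessarily distinct) $e$-th roots of unity in $\overline{\F}_p$. This set is
closed under addition. It contains $p$, and it contains $e$ if $e>1$. The set
$W_p(1)$ consists of the multiples of $p$, while $W_p(2)$ consists of the even
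numbers and the odd numbers $\ge p$. For a chief factor $V$ of $G$, put
$e(V)=|G:C_G(V)|$. If $|V|=p$, then $e(V)$ divides $p-1$.

\begin{thm}\label{super}
Let $G$ be a finite supersolvable group.
\begin{enumerate}
\item If $k\notin W_{|V|}(e(V))$ for every chief factor $V$, then $G$ is
$k$-round.
\item If $G$ is $k$-round, then $k-e(V)\notin W_{|V|}(e(V))$ for every
non-central chief factor $V$.
\end{enumerate}
\end{thm}

Parts (1) and (3) of the next corollary extend, respectively, the results of
\cite{bb} that groups of odd order $pq$ are $2$-round and that dihedral groups
of order divisible by $3$ are unround.

\begin{cor}\label{supercor}
\mbox{}
\begin{enumerate}
\item Supersolvable groups of odd order are $2$-round.
\item If a supersolvable group is $k$-round, and $k$ exceeds all primes
dividing its order, then it is nilpotent.
\item The dihedral group of order $2l$ is $k$-round if and only if $k$ is odd
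and smaller than every odd prime factor of $l$.
\end{enumerate}
\end{cor}

It is tempting to expect the condition in Theorem \ref{super}(1) to be
necessary. It is not.

\begin{example}\label{exotic}
Let $p$ be the prime $2731=(2^{13}+1)/3$. The element $\omega=-2$ of
$\F_p^*$ has order $13$, and $1+1+\omega=0$, so that $3\in W_p(13)$. Still,
the group of affine maps $u\mapsto\omega^yu+c$ of $\F_p$ is $3$-round. To see
this, identify $\Z_{13p}$ with $\F_p\times\Z_{13}$, and let $g_{(x,y)}$ be the
map $u\mapsto\omega^yu+s_yx$, with constants $s_y\in\F_p$ to be chosen. In a
product of three rotations of this cycle, the linear part determines $y$. For
fixed $y$, the translation part is an affine function of $x$, with slope
$$s_a+\omega^as_b+\omega^{a+b}s_c$$
for certain $a,b,c\in\Z_{13}$. Each of these $13^3$ linear forms in $(s_y)$ is
non-zero, since either some index occurs exactly once, or the form is
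$(1+\omega^a+\omega^{2a})s_a$. As $13^3<p$, their kernels do not cover
$\F_p^{13}$, and we can make all the slopes non-zero.
\end{example}

It is also shown in \cite{bb} that the symmetric groups of degree at least $3$
are unround, as are all sufficiently large almost simple groups apart from the
Suzuki groups. Theorem \ref{primes} disposes of nearly all non-solvable groups
at once.

\begin{thm}\label{nonsolv}
A non-solvable group is not $k$-round for any $k\ge2$, except possibly for
$k=3$. In particular, all non-solvable groups of order divisible by $3$ are
unround.
\end{thm}

Our starting point is that, in a $k$-round group, every positive word of
length $k$ in two letters takes all values equally often. Cocke and Ho
\cite{ch} characterized nilpotent groups by the equidistribution of all
surjective word maps. Their proof exhibits a solution of $w(x,y)=1$ beyond the
$n$ obvious ones, and Lemma \ref{words} uses the same counting device. Here
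the word has to be positive and of prescribed length, and we obtain it from a
vanishing sum of roots of unity. The estimates for such sums in Proposition
\ref{weights} combine a theorem of \cite{ll} with lattice arguments of the
kind used for Waring's problem modulo $p$ by Bovey \cite{bovey} and by Cipra,
Cochrane and Pinner \cite{ccp}.

We have not obtained a full classification for $k<2\sqrt{n/3}$. In particular,
we do not know whether a group which is $k$-round for some $k\ge2$ must be
supersolvable. An affirmative answer would remove the exception $k=3$ from
Theorem \ref{nonsolv}, and would extend Corollary \ref{supercor}(2) to all
finite groups.

\section{Proofs}

We begin with a construction. The cycle in it is the one used for central
extensions and for groups of order $pq$ in \cite{bb}.

\begin{lem}\label{extension}
Let $N$ be a normal subgroup of $G$ of prime order $p$. If $G/N$ is $k$-round
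and $k\notin W_p(e(N))$, then $G$ is $k$-round.
\end{lem}

\begin{proof}
Let $N=\langle v\rangle$ and $t=n/p$. Choose elements $x_b\in G$, $b\in\Z_t$,
whose images form a $k$-round cycle in $G/N$, and put
$$g_i=v^{\lfloor i/t\rfloor}x_{i\bmod t},\qquad i\in\Z.$$
Then $g_{i+ct}=v^cg_i$, so this sequence has period $n$. Fix $m_1,\ldots,m_k$,
and suppose that the products in Definition \ref{def} agree at $i$ and $i'$.
Reduction modulo $N$ gives $i'=i+ct$ for some $c$. With $a_j=g_{i+m_j}$, we
obtain
$$a_1\cdots a_k=(v^ca_1)\cdots(v^ca_k)=v^{c(u_1+\dots+u_k)}a_1\cdots a_k,$$
where $v^{u_j}=(a_1\cdots a_{j-1})v(a_1\cdots a_{j-1})^{-1}$. The $u_j$ are
$e(N)$-th roots of unity in $\F_p$, so their sum is non-zero. Hence $p\mid c$,
and $i'\equiv i\pmod n$.
\end{proof}

Induction along a chief series now gives Theorem \ref{super}(1), which we
shall use freely.

All our obstructions come from the next lemma. A {\it positive word} of length
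$k$ is a product $w(x,y)$ of $k$ letters, each equal to $x$ or to $y$. The
conclusion of the lemma involves only the subgroup generated by two elements,
so it can be tested in small subgroups of a large group.

\begin{lem}\label{words}
Let $G$ be $k$-round, let $w$ be a positive word of length $k$, and let $a,b$
be elements of a quotient $\bar G$ of $G$. If $w(a,b)$ commutes with $a$ and
with $b$, then $ab=ba$.
\end{lem}

\begin{proof}
Let $(g_i)$ be a $k$-round cycle. For each $m$, the map
$i\mapsto w(g_i,g_{i+m})$ is a bijection. As $(i,m)$ runs over $\Z_n^2$, the
pair $(g_i,g_{i+m})$ runs over $G^2$. Thus $w$ takes all values on $G^2$
equally often, and the same follows for $\bar G^2$. In particular, $w(x,y)=1$
has exactly $|\bar G|$ solutions in $\bar G^2$.

Suppose that $x$ occurs $\alpha$ times in $w$, and $y$ occurs $\beta$ times.
The pairs $(c^\beta,c^{-\alpha})$, $c\in\bar G$, are solutions. They are
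distinct, because such a pair determines $c^{\alpha+\beta}=c^k$, and
$(k,n)=1$. Hence there are no other solutions, and the two entries of every
solution commute.

Now let $z=w(a,b)$, and take $u\in\langle z\rangle$ with $u^k=z^{-1}$. Since
$u$ commutes with $a$ and $b$, we have $w(au,bu)=zu^k=1$. Therefore $au$ and
$bu$ commute, and so do $a$ and $b$.
\end{proof}

Let $p$ be a prime not dividing $e$, and let $\omega\in\overline{\F}_p$ have
order $e$. Denote by $A(p,e)$ the group of all affine maps
$u\mapsto\omega^ju+c$ of the field $\F_q=\F_p(\omega)$. Its order is $qe$.

A {\it Schmidt group} is a finite non-nilpotent group whose proper subgroups
are nilpotent. Clearly, every finite non-nilpotent group contains one. We need
their well-known structure in the following form.

\begin{lem}\label{schmidt}
Let $K$ be a Schmidt group. There are distinct primes $p,r$ such that $K$ is a
$\{p,r\}$-group and $K/Z\cong A(p,r)$ for some central subgroup $Z$.
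\end{lem}

We then say that $K$ has {\it type} $(p,r)$.

\begin{proof}
By Schmidt's theorem \cite[Satz III.5.2]{huppert},
$K=Q\rtimes\langle y\rangle$, where $Q$ is a $p$-group and the order of $y$ is
a power of a prime $r\ne p$. Since proper subgroups are nilpotent, $y^r$ is
central, and $y$ centralizes every proper $y$-invariant subgroup of $Q$, in
particular the Frattini subgroup $\Phi(Q)$. The centralizer of $\Phi(Q)$ is
thus a normal subgroup of $K$ containing $y$. If it were proper, it would be
nilpotent, its Sylow subgroup $\langle y\rangle$ would be normal in $K$, and
$K$ would be nilpotent. Hence $Z=\Phi(Q)\langle y^r\rangle$ is central.

By Burnside's theorem on coprime automorphisms, $y$ acts non-trivially on
$Q/\Phi(Q)$. It acts trivially on every proper submodule, so the module is
irreducible by Maschke's theorem. It may therefore be identified with
$\F_p(\omega)$, with $y$ acting as multiplication by an element $\omega$ of
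order $r$. This gives $K/Z\cong A(p,r)$.
\end{proof}

\begin{prop}\label{obstruction}
Let $G$ be $k$-round. Then $k-e\notin W_p(e)$ in each of the following cases:
\begin{enumerate}
\item $G$ has a Schmidt subgroup of type $(p,e)$.
\item $G$ has a chief factor $V$ of prime order $p$, and $e>1$ divides $e(V)$.
\end{enumerate}
If $e=2$, it follows that $k\le p-2$.
\end{prop}

\begin{proof}
In both cases, some quotient of $G$ has a subgroup $K$ with $K/Z\cong A(p,e)$,
where $Z$ is central in $K$. In case (1) this is Lemma \ref{schmidt}. In case
(2), write $V=N/M$, choose $y\in G/M$ inducing an automorphism of order $e$ on
$V$, and take $K=V\langle y\rangle$ and $Z=\langle y^e\rangle$.

Suppose that $k-e\in W_p(e)$. Then there are integers $c_j\ge0$ with
$$\sum_{j=0}^{e-1}c_j=k-e,\qquad \sum_{j=0}^{e-1}c_j\omega^j=0.$$
The positive word
$$w(x,y)=x^{c_0}y\,x^{c_1}y\cdots x^{c_{e-1}}y$$
has length $k$. Consider the elements $a\colon u\mapsto u+1$ and
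$b\colon u\mapsto\omega u$ of $A(p,e)$, which do not commute. As $b^jab^{-j}$
is the translation by $\omega^j$, we have
$$w(a,b)=\Big(\prod_{j=0}^{e-1}b^ja^{c_j}b^{-j}\Big)b^e=1.$$
Lifting $a$ and $b$ to $K$, we obtain two non-commuting elements at which the
value of $w$ lies in $Z$. This contradicts Lemma \ref{words}.

Finally, let $e=2$. Then $k$ is prime to $2p$, and $k-2\notin W_p(2)$ gives
$k\le p$. Hence $k\le p-2$.
\end{proof}

To apply the proposition we must produce vanishing sums. We shall quote the
following result.

\begin{thm}[Lam and Leung {\cite[Theorem 1.3]{ll}}]\label{lamleung}
Let $q$ be a power of the prime $p$, and let $q-1=em$ with $e\ge3$. Then
$W_p(e)$ contains all integers greater than $m$.
\end{thm}

For fixed $e$ this bound is linear in $q$, whereas we need one of order
$\sqrt q$, with a precise constant.

\begin{prop}\label{weights}
Let $p,r$ be distinct primes with $r$ odd, let $\omega\in\overline{\F}_p$ have
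order $r$, and let $\F_q=\F_p(\omega)$. If $k$ is a positive integer with
$(k,pr)=1$ and $3k^2\ge4qr$, then $k-r\in W_p(r)$.
\end{prop}

\begin{proof}
Write $W=W_p(r)$ and $q=mr+1$. Note that $k>r$. If $p=2$, then $k-r$ is even
and so lies in $W$. Assume from now on that $p$ is odd, so that $m\ge2$. Since
$r\in W$, it is enough to find $w$ with
\begin{equation}\label{goal}
w\in W,\qquad w<k,\qquad w\equiv k\pmod r.
\end{equation}

\smallskip
{\it Case 1: $r=3$ and $p\equiv2\pmod3$.} Here $q=p^2$, so $k\ge2p$, and in
fact $k>2p$. One of $p$ and $2p$ satisfies \eqref{goal}.

\smallskip
{\it Case 2: $r=3$ and $p\equiv1\pmod3$.} Here $q=p$ and $k\ge2\sqrt p$. Let
$\zeta=e^{2\pi i/3}$, and let $\sigma\colon\Z[\zeta]\to\F_3$ be the ring
homomorphism with $\sigma(\zeta)=1$. The kernel of the homomorphism
$\Z[\zeta]\to\F_p$ taking $\zeta$ to $\omega$ is generated by an element
$\gamma$ with $\gamma\bar\gamma=p$. In particular $\sigma(\gamma)\ne0$.
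Replacing $\gamma$ by $-\gamma$ if necessary, we may assume that
$\sigma(\gamma)\equiv k\pmod 3$.

Using $1+\zeta+\zeta^2=0$, write $\gamma=c_0+c_1\zeta+c_2\zeta^2$ with
non-negative integer coefficients, one of which is $0$. Call the other two $a$
and $b$. Then $w=a+b$ lies in $W$, and $w\equiv k\pmod3$. Moreover,
$p=a^2-ab+b^2$, that is,
$$4p=w^2+3(a-b)^2.$$
As $p$ is not a square, $w<2\sqrt p\le k$, and \eqref{goal} holds.

\smallskip
{\it Case 3: $r\ge5$ and $m\le22$.} The inequality $3(1+m/5)^2\le4m$ holds for
$m=2$ and $m=22$, and by convexity in between. Therefore
$$3(r+m)^2\le3r^2(1+m/5)^2\le4mr^2<4qr\le3k^2.$$
Thus $k-r>m$, and Theorem \ref{lamleung} applies.

\smallskip
{\it Case 4: $r\ge5$ and $m\ge23$.} Now $3k^2>92r^2$, so $k>5r$. Define the
integer $t$ by
$$(r-1)t<k\le(r-1)(t+1).$$
Then $t\ge5$. We claim that
\begin{equation}\label{count}
q\le\frac{3k^2}{4r}<\frac34(r-1)(t+1)^2<\binom{t+r-1}{t}.
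\end{equation}
Only the last inequality needs proof. For $t=5$ it reads
$27(r-1)<\binom{r+4}5$. This is true for $r=5$, and for $r\ge6$ we have
$\binom{r+4}5\ge42r$. When $t$ increases by $1$, the ratio
$\binom{t+r-1}t/(t+1)^2$ is multiplied by
$$\frac{(t+r)(t+1)}{(t+2)^2}\ge\frac{t^2+6t+5}{t^2+4t+4}>1.$$
This proves \eqref{count}.

We work in $R=\Z[X]/(X^r-1)$ and $R_{\Q}=\Q[X]/(X^r-1)$, representing elements
by polynomials of degree less than $r$. Elements of $R_\Q$ can be evaluated at
$1$, and those of $R$ also at $\omega$. Put $S=1+X+\dots+X^{r-1}$, so that
$S(\omega)=0$.

There are $\binom{t+r-1}t$ elements of $R$ with non-negative coefficients of
sum $t$. By \eqref{count}, two of them have the same value at $\omega$. Their
difference $f$ is non-zero, satisfies $f(1)=0$ and $f(\omega)=0$, and the sum
of its negative coefficients is at least $-t$.

Choose an integer $c$ with $c\equiv0\pmod p$ and $c\equiv k\pmod r$. Since $r$
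is prime, $R_\Q$ is the product of $\Q$ and the $r$-th cyclotomic field, the
latter being the ideal of elements vanishing at $1$. This ideal is therefore
generated by $f$, and
$$c-\frac crS=uf$$
for some $u\in R_\Q$. As $Sf=f(1)S=0$, we may add the same rational number to
all coefficients of $u$. Viewed in $\R/\Z$, these $r$ coefficients leave a gap
of length at least $1/r$. We may thus assume that $u=u_0+\theta$, where
$u_0\in R$ and all coefficients of $\theta$ lie in $[0,1-1/r]$. Put
$$h=c-u_0f=\frac crS+\theta f.$$
The first expression shows that $h\in R$, $h(\omega)=0$ and $h(1)=c$. The
second shows that the least coefficient $\mu$ of $h$ satisfies
$$\mu\ge\frac cr-\Big(1-\frac1r\Big)t.$$
Now $h-\mu S$ has non-negative integer coefficients and vanishes at $\omega$.
The sum of its coefficients is $w=c-r\mu\le(r-1)t<k$, and this $w$ satisfies
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
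$(2)\Rightarrow(1)$: In either alternative $G$ is supersolvable, and we apply
Theorem \ref{super}(1). Central chief factors satisfy its hypothesis because
$(k,n)=1$. In the second alternative there is one further chief factor, namely
$P$, with $e(P)=2$. Then $n$ is even, so $k$ is odd and less than $p$, whence
$k\notin W_p(2)$.

$(1)\Rightarrow(2)$: Let $G$ be $k$-round and not nilpotent. Consider any
Schmidt subgroup of $G$, say of type $(p,r)$, and let $qr$ be the order of
$A(p,r)$. Then $3k^2\ge4n\ge4qr$. If $r$ were odd, Propositions
\ref{obstruction}(1) and \ref{weights} would contradict each other. Hence
$r=2$, and Proposition \ref{obstruction} gives $p>k>\sqrt n$. Thus every
Schmidt subgroup of $G$ has order divisible by a prime greater than $\sqrt n$.

Fix one such subgroup and its prime $p$. Since $n/p<p$, a Sylow $p$-subgroup
$P$ of $G$ has order $p$ and is normal. By the Schur--Zassenhaus theorem,
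$G=P\rtimes H$ for some $H$. As $|H|<\sqrt n$, the group $H$ contains no
Schmidt subgroup, and so it is nilpotent. The index $e(P)=|H:C_H(P)|$ divides
$p-1$, and it exceeds $1$ because $G$ is not nilpotent. It remains to show
that $e(P)=2$.

Suppose that an odd prime $r$ divides $e(P)$. Then $\F_p$ contains the $r$-th
roots of unity, and $3k^2\ge4n\ge4pr$. Now Proposition \ref{weights}
contradicts Proposition \ref{obstruction}(2).

Suppose that $4\mid e(P)$. Then $n\ge4p$, so $p>k\ge4\sqrt{p/3}$. Together
with $p\equiv1\pmod4$, this gives $p\ge13$. Write $p=a^2+b^2$ with $a,b>0$.
The element $\omega=-a/b$ of $\F_p$ has order $4$, and $a+b\omega=0$. Hence
$W_p(4)$ contains the odd number $w=a+b<\sqrt{2p}$. We have
$$k-w>\Big(\frac4{\sqrt3}-\sqrt2\Big)\sqrt{13}>2.$$
Since $k$ and $w$ are odd, $k-4-w$ is even and non-negative. As $2\in W_p(4)$,
it follows that $k-4\in W_p(4)$, again contradicting Proposition
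\ref{obstruction}(2). Therefore $e(P)=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Put $k=L-3$. Since $p>3$, we have $3\nmid L$ and $p\equiv1\pmod3$. In
particular $3\nmid k$, so by Lemma \ref{extension} it suffices to show that
$k\notin W_p(3)$.

Let $\zeta$ and $\sigma$ be as in Case 2 above. The element
$\gamma=(L+M\sqrt{-3})/2$ of $\Z[\zeta]$ has norm $p$. Thus
$\Z[\zeta]/(\gamma)\cong\F_p$, and the powers of $\zeta$ map onto the cube
roots of unity. If $k\in W_p(3)$, then some sum $\alpha$ of $k$ powers of
$\zeta$ has the form $\alpha=-\gamma\xi$ with $\xi\in\Z[\zeta]$. In $\F_3$ we
have $\sigma(\alpha)=L$ and $\sigma(-\gamma)=\sigma(2\gamma)=L$, so
$\sigma(\xi)=1$. Hence $|\xi|^2\equiv1\pmod3$. On the other hand,
$|\xi|^2\le k^2/p<4$. So $\xi$ is a unit, and $\sigma(\xi)=1$ makes it a power
of $\zeta$. It follows that $-\gamma=\alpha\xi^{-1}$ is a sum of $k$ powers of
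$\zeta$. Its real part is then at least $-k/2$, whereas it equals $-L/2$. This
contradiction proves the first assertion.

By Hecke's equidistribution theorem \cite{hecke}, for every $\delta>0$ there
are infinitely many $\gamma\in\Z[\zeta]$ of prime norm $p$ with
$0<\arg\gamma<\delta$. For these, $n=3p$ and
$$k=2\sqrt p\,\cos(\arg\gamma)-3>2\sqrt{n/3}\,\cos\delta-3,$$
which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
A non-nilpotent $\{p,r\}$-subgroup would contain a Schmidt subgroup, which by
symmetry we may take to be of type $(p,r)$. Then $p\mid n$, so $p\nmid k$, and
hence $b\ge1$. Thus $k-r=ap+(b-1)r\in W_p(r)$, contrary to Proposition
\ref{obstruction}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
The implication $(5)\Rightarrow(4)$ is \cite[Theorem 1.2]{bb}, and (4) clearly
implies (1), (2) and (3).

$(2)\Rightarrow(5)$: In the second alternative of Theorem \ref{main}, $k$ is
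odd and $k<p$, so that $k\le p-2\le p_1-2$.

$(3)\Rightarrow(5)$: For any two primes $p\ne r$ dividing $n$ we have
$k\ge(p-1)(r-1)$, so $k$ is a non-negative integer combination of $p$ and $r$.
By Theorem \ref{primes}, $G$ has no Schmidt subgroup.

$(1)\Rightarrow(5)$ and the last assertion: Let $G$ be non-nilpotent and
$k$-round, with $k\ge n/2-2$. If $n\ge12$, then $3k^2\ge4n$, because
$3(n-4)^2-16n=(n-12)(3n-4)$. Theorem \ref{main} then yields an odd prime $p$
with $2p\mid n$ and $k\le p-2$. If $n<12$, then $G$ is dihedral of order $6$
or $10$, and Proposition \ref{obstruction} yields the same. In both cases we
must have $n=2p$ and $k=p-2$, and $G$ is dihedral. Conversely, the dihedral
group of order $2p$ is $(p-2)$-round by Lemma \ref{extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Part (1) was obtained from Lemma \ref{extension}, and part (2) is contained in
Proposition \ref{obstruction}(2).
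\end{proof}

\begin{proof}[Proof of Corollary \ref{supercor}]
(1) If $p$ and $e$ are odd, then $-1$ is not an $e$-th root of unity in
characteristic $p$. Hence $2\notin W_p(e)$, and Theorem \ref{super}(1)
applies.

(2) Suppose that the group has a non-central chief factor $V$, of order $p$,
and let $r$ be a prime dividing $e(V)$. Since $k>p$, Proposition
\ref{obstruction} excludes $r=2$. If $r$ is odd, write $p=mr+1$. Then
$$k-r\ge mr+2-r=m+1+(m-1)(r-1)>m,$$
so $k-r\in W_p(r)$ by Theorem \ref{lamleung}. This contradicts Proposition
\ref{obstruction}(2).

(3) The chief factors of order $2$ are central. The others have as their
orders the odd primes dividing $l$, and satisfy $e(V)=2$. The condition is
therefore sufficient by Theorem \ref{super}(1), and necessary by Proposition
\ref{obstruction} and the requirement $(k,2l)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsolv}]
A non-solvable group $G$ has even order \cite{ft}, so it is not $k$-round for
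even $k$. Let $k\ge5$ be odd. Choose a minimal non-solvable subgroup $K$ of
$G$ and a maximal normal subgroup $N$ of $K$. Then $K/N$ is a non-abelian
simple group whose proper subgroups are solvable. By Thompson's theorem
\cite{thompson}, it is one of the groups $PSL_2(q)$, $PSL_3(3)$ or
${}^2B_2(q)$. Now $PSL_2(q)$ contains $S_3$ for even $q$ and $A_4$ for odd
$q$, the group $PSL_3(3)$ contains $A_4$, and ${}^2B_2(q)$ contains the
dihedral group of order $10$.

Thus $K/N$ has a proper non-nilpotent $\{2,r\}$-subgroup, with $r=3$ or $r=5$.
Its preimage in $K$ is solvable, and a Hall $\{2,r\}$-subgroup of the preimage
maps onto it. Hence $G$ has a non-nilpotent $\{2,r\}$-subgroup. Since $k-r$ is
even and non-negative, Theorem \ref{primes} shows that $G$ is not $k$-round.
Finally, if $3\mid n$, then $k=3$ is excluded as well.
\end{proof}

\end{document}
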